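\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemme}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{dfn}[equation]{Definition}

\begin{document}
\title[Hypersurfaces having the same complement.]{Rational and irrational hypersurfaces having the same complement in projective space.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Yoshihara conjectured that an irreducible plane curve is determined by its complement. This is false, but in dimensions $2$ and $3$ the complement of an irreducible hypersurface still determines its birational type. We show that in high dimension it does not even determine whether the hypersurface is rational: a rational hypersurface can have the same complement as one which is birationally ruled over a variety of general type. More generally, every variety is stably birational to a hypersurface which shares its complement with any prescribed number of pairwise not stably birational hypersurfaces of this kind. The same holds in affine space. The main tool is a construction which removes the rational components from an isomorphism between complements of reducible hypersurfaces.
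\end{abstract}
\maketitle

\section{The conjecture.}

Throughout, $\K$ is a field of characteristic zero, assumed algebraically closed except in Section 2. Varieties are integral and separated, and $X\sim Y$ means that $X$ and $Y$ are stably birational.

\begin{conj}[\cite{Yos84}]
Two irreducible curves of $\p^2$ whose complements are isomorphic differ by an automorphism of $\p^2$.
\end{conj}

J. Blanc \cite{Bla09} found the first counterexamples. P. Costa \cite{Cos12} constructed unicuspidal ones, and M. Hemmig \cite{Hem19} showed that the least possible degree is $8$. In all of them both curves are rational.

Let now $H,H'\subset\p^n$ be irreducible hypersurfaces with isomorphic complements. One can hope for weaker and weaker conclusions:
\begin{itemize}
\item $H$ and $H'$ are isomorphic,
\item $H$ and $H'$ are birational,
\item if $H$ is rational, then $H'$ is rational, or at least rationally connected.
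\end{itemize}
The first fails for $n=2$ \cite{Bla09}, and Blanc, Poloni and Van Santen \cite{BPS24} gave rational counterexamples for every $n\ge3$. Its affine version, which is Kraft's complement problem \cite{Kra96}, fails too \cite{Pol16,BFH16}.

The second holds for $n\le 3$ \cite[\S2]{LS24}. For $n\ge4$, Hassett and Lai \cite{HL18} and Lin and Shinder \cite{LS24,LS25} found Cremona transformations whose exceptional divisors are not birational to those of their inverses. The basic examples exchange two curves of genus one, two K3 surfaces or two Calabi--Yau threefolds. To my knowledge, the third statement was open.

We prove that it is false, and that no stable birational type is determined by complements.

\begin{thm}\label{main}
Let $X$ be a variety and $k\ge1$. There are smooth projective varieties of general type $Y_1,\dots,Y_k$, with
\[\dim X+9=\dim Y_1<\dots<\dim Y_k,\]
and, for infinitely many $n$, irreducible hypersurfaces $H_0,\dots,H_k\subset\p^n$ such that:
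\begin{enumerate}
\item the complements $\p^n\setminus H_i$ are all isomorphic,
\item $H_0$ is birational to $X\times\p^{n-1-\dim X}$,
\item $H_i$ is birational to $Y_i\times\p^{n-1-\dim Y_i}$ for $i=1,\dots,k$.
\end{enumerate}
The same is true for hypersurfaces of $\A^n$.
\end{thm}

Since $Y_i$ is the base of the maximal rationally connected fibration of $H_i$, no two of the $H_i$ are stably birational. When $X$ is a point we get:

\begin{cor}\label{cor}
There are irreducible hypersurfaces $H,H'\subset\p^n$ with isomorphic complements such that $H$ is rational, while $H'$ dominates a ninefold of general type. In particular $H'$ is not unirational, and its smooth models are not rationally connected.
\end{cor}

The proof first produces \emph{reducible} hypersurfaces with the same complement, from two bases of the character lattice of a torus. The difficulty is to get rid of the unwanted components. In Section 2 we give a general construction which does this (Theorem \ref{cancel}). Section 3 contains the varieties $Y_i$, the tori and the proof of Theorem \ref{main}. In Section 4 we describe some birational invariants that the complement does determine.

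\section{The Construction.}

For a polynomial $F$ on $\A^N$, we write $\A^N_F$ for the open set $\{F\ne0\}$.

\begin{dfn}
A \textbf{model} of a variety $V$ is an isomorphism $V\simeq(\A^a\times\A^b)_{fg}$, where $a,b\ge1$, the coordinates are $u\in\A^a$ and $x\in\A^b$, and:
\begin{enumerate}
\item $f\in\K[u,x]$ is irreducible and $f(u,0)=0$,
\item $g\in\K[u]$, and each irreducible factor of $g$ defines a $\K$-rational hypersurface of $\A^a$.
\end{enumerate}
The hypersurface $\{f=0\}$ is the \textbf{main divisor} of the model.
\end{dfn}

\begin{thm}\label{cancel}
Let $D_0,\dots,D_k$ be the main divisors of $k+1\ge2$ models of one variety $V$.
\begin{enumerate}
\item For infinitely many $n$ there are irreducible hypersurfaces $H_0,\dots,H_k\subset\p^n$ with isomorphic complements, such that $H_i$ is birational to the product of $D_i$ and a projective space.
\item If $D_0$ is the hyperplane $x_1=0$, the same holds in $\A^n$.
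\end{enumerate}
\end{thm}

The idea is to glue to $V$ the rational boundary divisors of all the models at once. This gives a scheme which is in general not separated. Each model then yields an irreducible hypersurface whose complement is fibred in affine spaces over a torsor on this scheme, and we compare these complements by the fibre product trick of Danielewski \cite{Dan89}. Danielewski's isomorphisms also inspired the examples of \cite{BPS24}.

\subsection{Towers.}
An \emph{affine bundle} is a Zariski locally trivial fibration in affine spaces with affine-linear transition maps. A \emph{tower} is a composition of affine bundles. It is \emph{equivariant} if a torus acts compatibly on all its floors, by affine-linear maps between fibres. If finitely many schemes are towers over one scheme, their fibre product is a tower over each of them.

We use three facts about a smooth affine variety $U$.
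\begin{enumerate}
\item[(a)] Vector bundles on $U\times\A^l$ come from $U$ \cite{Lin81}. The total space of a vector bundle on $U$ is a retract of some $U\times\A^l$, so it has the same property. Affine bundles over $U$ have sections, so by induction every tower over $U$ is isomorphic to a vector bundle.
\item[(b)] Vector bundles of rank $>\dim U$ with the same class in $K_0(U)$ are isomorphic \cite{Bas64}.
\item[(c)] If $L$ is a torsion line bundle, then $L^{\oplus r}$ is trivial for some $r\ge1$. Indeed $\epsilon=[L]-1$ is nilpotent, and $(1+\epsilon)^d=1$ gives $d\epsilon\in(\epsilon^2)$. So a power of $d$ kills $\epsilon$, and (b) applies.
\end{enumerate}

\begin{lemme}\label{towers}
Let $H_i\subset\p^{n_i}$ (resp. $H_i\subset\A^{n_i}$) be finitely many hypersurfaces, with complements $U_i$. Suppose that some variety $U$ is a tower over each $U_i$. Then for infinitely many $n$ the cones over the $H_i$ in $\p^n$ (resp. the cylinders over the $H_i$ in $\A^n$) have isomorphic complements.
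\end{lemme}

\begin{proof}
Let $L_i$ be the torsion line bundle $\OO(1)$ (resp. $\OO$) on $U_i$. The complement of the cone (resp. cylinder) is the total space of $L_i^{\oplus(n-n_i)}$. By (a), $U$ is the total space of a vector bundle $E_i$ on $U_i$. In $K_0(U)$ we have
\[[T_U]+1=[E_i]+(n_i+1)[L_i].\]
By (c), choose $r$ such that all the $L_i^{\oplus r}$ are trivial. Let $n+1$ be a large multiple of $r$, and choose a vector bundle $\mathcal E$ on $U$ with $\mathcal E\oplus T_U\simeq\OO^n$. Then
\[[\mathcal E]+[E_i]=(n+1)-(n_i+1)[L_i]=(n-n_i)[L_i].\]
By (a), $\mathcal E$ comes from a bundle $\mathcal E_i$ on $U_i$. Restricting to the zero section and using (b), we get $\mathcal E_i\oplus E_i\simeq L_i^{\oplus(n-n_i)}$. The total space of $\mathcal E_i\oplus E_i$ is that of $\mathcal E$, which does not depend on $i$.
\end{proof}

\subsection{Cells.}

\begin{dfn}
A \textbf{cell} of a smooth variety $V$ is a smooth variety $V\cup Z$ containing $V$ as an open subset, whose complement $Z$ is a divisor which has an affine neighbourhood and is isomorphic to a non-empty affine open subset of an affine space.
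\end{dfn}

Recall that affine open subsets of an affine space are principal and have trivial Picard group. In particular $Z$ has trivial normal bundle, so it is defined by one equation $\tau$ on some affine neighbourhood.

Given finitely many cells $V\cup Z_\alpha$, $\alpha\in I$, we glue them along $V$ and get a smooth irreducible scheme $W$. Write $\ord_\alpha$ for the order along $Z_\alpha$. For $J\subset I$, let $W[J]\to W$ be the following $\Gm^J$-torsor. Away from the $Z_\alpha$ with $\alpha\in J$ it is trivial, with fibre coordinates $(e_\alpha)_{\alpha\in J}$. Near such a $Z_\alpha=\{\tau=0\}$, the coordinate $e_\alpha$ is replaced by $e_\alpha/\tau$. Thus $e_\alpha$ is a regular function on $W[J]$ which defines the preimage of $Z_\alpha$.

A model of $V$ provides cells in the following way. Let $\bar g(u_0,\dots,u_a)$ be the reduced equation of $\p^a\setminus\A^a_g$. It is divisible by $u_0$, and all its components are rational. So there is a non-constant form $q$, prime to $\bar g$, such that $\{\bar g=0,\ q\ne0\}\subset\p^a$ is a disjoint union of varieties isomorphic to affine open subsets of $\A^{a-1}$. Choose an integer $w>\max(\deg\bar g,\deg q)$. Let $\Gm$ act with weight $1$ on $u_0,\dots,u_a$ and weight $w$ on $x$, and let
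\[\bar f=u_0^d\,f(u/u_0,\,x/u_0^w)\]
be the homogenisation of $f$, which is prime to $u_0$. Set
\[W_0=\{\bar f\ne0,\ (\bar g,q)\ne(0,0)\}/\Gm.\]
This is an open subset of the vector bundle $\OO(w)^{\oplus b}$ on $\p^a$. It is the union of $V$ and of disjoint divisors $Z_\alpha$, one for each irreducible factor $\bar g_\alpha$ of $\bar g$. Each $Z_\alpha$ is a principal open subset of a trivial vector bundle over an affine open subset of $\A^{a-1}$, and has the affine neighbourhood $\{q\bar f\bar g/\bar g_\alpha\ne0\}$. We call the $V\cup Z_\alpha$ the \emph{cells of the model}, and we use the index $\infty$ for the factor $u_0$. Note that
\[W_0[\infty]=\{\bar f\ne0,\ (\bar g,q)\ne(0,0)\},\qquad e_\infty=u_0.\]

The next statement is the heart of the construction.

\begin{prop}\label{attach}
Let $W$ be obtained by gluing the cells of a model with main divisor $D=\{f=0\}$ and further cells $V\cup Z_\beta$, $\beta\in J$. Let $P=W[J\cup\{\infty\}]$ and $T=\Gm^{J\cup\{\infty\}}$, and consider the unit
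\[\tilde f=f\prod_{\alpha\in J\cup\{\infty\}}e_\alpha^{-\ord_\alpha f}\]
on $P$. There are a diagonal action of $T$ on some $\A^N$, an irreducible polynomial $F$ and an equivariant tower $\A^N_F\to P$ such that:
\begin{enumerate}
\item $F$ is the pull-back of $\tilde f$, and $\{F=0\}\sim D$,
\item some one-parameter subgroup of $T$ has only positive weights on $\A^N$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the cells of the model.} We use a form of Jouanolou's device \cite{Jou73}. Substitute $x=\bar g\,x'+q\,x''$ in $\bar f$. We get a polynomial $f^\sharp$ in the variables
\[z=(z_0,\dots,z_m)=(u_0,\dots,u_a,x',x''),\]
which is homogeneous of degree $d$ for positive weights $w_0=1,w_1,\dots,w_m$. Outside the set $\{\bar g=q=0\}$, which has codimension $2$, the map $z\mapsto(u,x)$ is an affine bundle. So $f^\sharp$ is irreducible and $\{f^\sharp=0\}\sim D$. Since $f(u,0)=0$, the polynomial $f^\sharp$ vanishes on $\{\bar g=q=0\}$. Hence $\A^{m+1}_{f^\sharp}\to W_0[\infty]$ is an equivariant affine bundle.

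It descends to an affine bundle on $W_0$. This bundle is trivial over $V$, where $\bar g\neq0$, and we extend it trivially over the $Z_\beta$. We replace $W$ by the resulting affine bundle over $W$, and thus $V$ by $V\times\A^b$ and $Z_\beta$ by $Z_\beta\times\A^b$.

Put $e=\prod_{\beta\in J}e_\beta$. The open set $\{e\ne0\}\subset P$ is now $\A^{m+1}_{f^\sharp}\times\Gm^J$. The functions $\xi_j=z_j/z_0^{w_j}$ are regular on $V$, and $(\xi_1,\dots,\xi_m)$ is an open embedding of $V$ into $\A^m$. Let $c\ge0$ bound their pole orders along the $Z_\beta$. Then the functions $\tilde z_j=e^{cw_j}z_j$ are regular on $P$, and
\begin{equation}\label{order}
f^\sharp(\tilde z)=\tilde f\prod_{\beta\in J}e_\beta^{\mu_\beta}\qquad\text{with }\mu_\beta\ge0.
\end{equation}

\emph{Step 2: polynomial jets along $Z_\beta$.} Fix $\beta\in J$ and put $e'=e/e_\beta$. Identify $Z_\beta$ with $\{r(\sigma)\ne0\}\subset\A^{m-1}$. Choose an affine neighbourhood of $Z_\beta$ in its cell on which $Z_\beta=\{\tau=0\}$, the functions $\sigma_l$ extend, $r(\sigma)$ is invertible and $(\sigma,\tau)$ is \'etale. Let $P_\beta\subset P$ be its preimage. Set
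\[R(s)=s_m^{1+\deg r}\,r(s_1/s_m,\dots,s_{m-1}/s_m).\]
For an integer $h\ge0$ to be chosen, define functions $t=(t_0,\dots,t_m)$ on $P_\beta$ by
\[t_m=e_\beta/\tau,\qquad t_l=t_m\sigma_l\quad(1\le l<m),\qquad t_0=z_0\,(e'R(t))^{-h}.\]
They are eigenvectors for $T$. The map $(t,(e_\alpha)_{\alpha\in J})\colon P_\beta\to\A^{m+1}\times\A^J$ is \'etale, and it sends $\{e_\beta=0\}$ isomorphically onto $\{e_\beta=0,\ s_0R(s)e'\ne0\}$.

The matrix $\Delta=(\partial\tilde z_j/\partial t_l)$ is invertible where $e_\beta\ne0$, so $e_\beta^{c'}\Delta^{-1}$ is regular for some $c'\geq 0$. A change of $h$ multiplies $\Delta$ by a matrix invertible on $P_\beta$, so $c'$ can be chosen independently of $h$, and also of $\beta$. Fix an integer $\nu$ larger than $2c'$ and than all the $\mu_\alpha$.

Expand $\xi_j=\sum_{l\ge-c}\xi_{jl}(\sigma)\tau^l$ along $Z_\beta$, with $\xi_{jl}\in\K[\sigma,1/r]$. Then
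\[\tilde z_j=\bigl(e^c\,t_0\,(e'R(t))^h\bigr)^{w_j}\sum_{l\ge-c}\xi_{jl}\Bigl(\frac{t_1}{t_m},\dots,\frac{t_{m-1}}{t_m}\Bigr)\,t_m^{-l}\,e_\beta^l.\]
Only finitely many terms have order $<\nu$ in $e_\beta$, and their denominators divide a power of $R(t)$ which is independent of $h$. Take $h$ large. Since $w_j\ge1$, we obtain a vector $\Theta_\beta(s)$ of $m+1$ polynomials in $s_0,\dots,s_m$ and the $e_\alpha$ such that
\begin{equation}\label{jet}
\tilde z\equiv\Theta_\beta(t)\pmod{e_\beta^\nu}\quad\text{on }P_\beta,\qquad\quad s_0R(s)\,e'^{\,\nu}\ \text{ divides }\ \Theta_\beta(s).
\end{equation}
The $j$-th component of $\Theta_\beta(t)$ has the same weight as $\tilde z_j$.

\emph{Step 3: the polynomial $F$.} Let $\A^N$ have the coordinates $e_\beta$ and $s_\beta\in\A^{m+1}$ for $\beta\in J$, together with $y\in\A^{m+1}$. Give $s_\beta$ the weights of the functions $t$ on $P_\beta$, and $y$ those of $\tilde z/e^\nu$. If every $e_\beta$ has weight $1$ and $z_0$ has large weight, all these weights are positive. This is (2). Set
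\[\zeta=\sum_{\beta\in J}\Theta_\beta(s_\beta)+e^\nu y,\qquad F=f^\sharp(\zeta)\Big/\prod_{\beta\in J}e_\beta^{\mu_\beta}.\]
By \eqref{jet}, $f^\sharp(\zeta)\equiv f^\sharp(\Theta_\beta(s_\beta))\pmod{e_\beta^\nu}$. By \eqref{order} and \eqref{jet}, the right-hand side has order exactly $\mu_\beta$ in $e_\beta$, and the coefficient of $e_\beta^{\mu_\beta}$ has no zero where $s_{\beta0}R(s_\beta)e'\ne0$. This coefficient is also divisible by $s_{\beta0}R(s_\beta)e'^{\,\nu}$, because $f^\sharp(0)=0$. As $\nu$ exceeds all the $\mu_\alpha$, it follows that $F$ is a polynomial and that
\begin{equation}\label{fibre}
\A^N_F\cap\{e_\beta=0\}=\{e_\beta=0,\ s_{\beta0}R(s_\beta)e'\ne0\}.
\end{equation}
Where $e\ne0$ we can use $\zeta$ instead of $y$ as coordinates. Since no $e_\beta$ divides $F$, we see that $F$ is irreducible and $\{F=0\}\sim\{f^\sharp=0\}\sim D$.

\emph{Step 4: the bundle.} The equation $\tilde z=\zeta$ defines an equivariant map $\pi$ from $\A^N_{eF}$ to $\{e\ne0\}\subset P$. It is a trivial bundle with fibre coordinates $(s_\beta)_{\beta\in J}$, and $\pi^*\tilde f=F$. We extend it over $P_\beta$. To a point of $P_\beta$ and vectors $v$ and $(s_\alpha)_{\alpha\ne\beta}$ of $\A^{m+1}$, associate the point of $\A^N$ with the same $e_\alpha$ and with
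\[s_\beta=t+e_\beta^\nu\Delta^{-1}v,\qquad y=e^{-\nu}\Bigl(\tilde z-\sum_{\alpha\in J}\Theta_\alpha(s_\alpha)\Bigr).\]
Call this map $\Psi_\beta$. The Jacobian matrix of $\Theta_\beta$ at $t$ is congruent to $\Delta$ modulo $e_\beta^\nu$, and $e_\beta^{\nu-c'}$ divides $s_\beta-t$. Since $\nu>2c'$, Taylor's formula gives
\[\Theta_\beta(s_\beta)\equiv\Theta_\beta(t)+e_\beta^\nu v\pmod{e_\beta^{\nu+1}}.\]
With \eqref{jet}, this shows that $y$ is regular, and that on $\{e_\beta=0\}$ it is the sum of $-v/e'^{\,\nu}$ and of a term independent of $v$. So $\Psi_\beta$ is a morphism which sends $\{e_\beta=0\}$ isomorphically onto the set \eqref{fibre}. It sends $\{e_\beta\ne0\}$ isomorphically onto $\pi^{-1}(P_\beta\cap\{e\ne0\})$. By Zariski's main theorem it is an open embedding.

The images of the $\Psi_\beta$ and $\A^N_{eF}$ cover $\A^N_F$, and $s_\beta$ is affine-linear in $v$. So $\pi$ extends to an affine bundle $\A^N_F\to P$, which is equivariant because it is so on a dense open set.
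\end{proof}

\subsection{Comparing the models.}

\begin{proof}[Proof of Theorem \ref{cancel}]
Let $I_i\ni\infty_i$ index the cells of the $i$-th model, and let $I$ be the disjoint union of the $I_i$. Let $W$ be obtained by gluing all these cells. Set $J_i=I\setminus I_i$ and $P_i=W[J_i\cup\{\infty_i\}]$, a torsor under a split torus $T_i$. Proposition \ref{attach} gives equivariant towers $\A^{N_i}_{F_i}\to P_i$.

\emph{Step 1: a common subscheme of the $P_i$.} Fix a $\K$-point of $V$, and let $\Lambda$ be the group of units on $V$ with value $1$ at this point. Each $\eta\in\Lambda$ gives a unit $\tilde\eta=\eta\prod_{\alpha\in I}e_\alpha^{-\ord_\alpha\eta}$ on $W[I]$. Let $M\subset W[I]$ be defined by all the equations $\tilde\eta=1$, and let $\Gamma\subset\Gm^I$ be the common kernel of the weights of the $\tilde\eta$.

After scaling, $\Lambda$ is generated by $f_i$ and the irreducible factors $g_\alpha$ of $g_i$, where $\alpha\in I_i\setminus\{\infty_i\}$. The units $\tilde g_\alpha$ trivialise the torsor $W[I]\to P_i$. So the projections identify
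\[M=\{\tilde f_i=1\}\subset P_i,\qquad\Gamma=\ker\chi_i\subset T_i,\]
where $\chi_i$ is the weight of $\tilde f_i$. Thus $M\to W$ is a $\Gamma$-torsor, and $P_i$ is the induced $T_i$-torsor. The character group of $\Gamma$ is
\[\hat\Gamma=\hat T_i/\Z\chi_i\simeq\Z^\rho\oplus\Z/c,\qquad\rho\ge1,\]
and its torsion subgroup is generated by $\chi_i/c$. In particular $c$ divides the coordinate of $\chi_i$ at $\infty_i$, which is the degree $d_i>0$ of $\bar f_i$.

\emph{Step 2: the affine case.} If $f_0=x_1$, then $d_0$ is the integer $w$ chosen for the model $0$. Put this model twice in the list, with two consecutive values of $w$. Then $c=1$. So $T_i$ has a one-parameter subgroup for which $\tilde f_i$ has weight $1$, and $P_i\simeq\Gm\times M$ for all $i$. The $\A^{N_i}_{F_i}$ are therefore towers over one scheme, and Lemma \ref{towers} applies to their fibre product. Since $\{F_i=0\}\sim D_i$, the cylinder over $\{F_i=0\}$ in $\A^n$ is birational to the product of $D_i$ and a projective space for large $n$. This proves (2).

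\emph{Step 3: choosing gradings.} We return to the general case. We claim that there are an integer $\delta$ and one-parameter subgroups $\gamma_i$ of $T_i$ such that:
\begin{itemize}
\item all the weights of $\gamma_i$ on $\A^{N_i}$ are at least $2$, and $\langle\chi_i,\gamma_i\rangle=\delta$,
\item the maps $\hat\Gamma\to\Z/\delta$ induced by the $\gamma_i$ are surjective and have the same kernel.
\end{itemize}
Consider the real cocharacters $\gamma$ of $T_i$ with $\langle\chi_i,\gamma\rangle=1$ and all weights $>\varepsilon$. For small $\varepsilon>0$ they form a non-empty open subset of the hyperplane $\langle\chi_i,\cdot\rangle=1$, by Proposition \ref{attach}(2) and because $F_i$ has weight $\chi_i$. Each of them induces a homomorphism $\hat\Gamma\to\R/\Z$. Its restriction to $\Z/c$ is the injection $\iota_i$ given by $\chi_i/c\mapsto1/c$. The restrictions to $\Z^\rho$ fill a non-empty open set $O_i\subset(\R/\Z)^\rho$.

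For a large integer $h$, the closed curve $\theta\mapsto\theta\,(1,h,\dots,h^{\rho-1})$ meets every $O_i$. So for a large prime $p$ it meets $O_i$ at some $\theta_i\in\{\frac1p,\dots,\frac{p-1}p\}$. The corresponding homomorphisms
\[(n_1,\dots,n_\rho,\bar n)\longmapsto\theta_i\,(n_1+hn_2+\dots+h^{\rho-1}n_\rho)+\iota_i(\bar n)\]
have the same kernel, and their image has order $\delta=pc$. Multiply the corresponding real cocharacters by $\delta$. They become integral, with weights $>\delta\varepsilon\ge2$. This proves the claim.

The $\gamma_i$ are primitive, and they embed the group of $\delta$-th roots of unity onto the same subgroup $\Gamma_0\subset\Gamma$. Since $\Gamma/\Gamma_0\simeq T_i/\gamma_i(\Gm)$, the torsor
\[S=M/\Gamma_0=P_i/\gamma_i(\Gm)\]
over $W$ is independent of $i$. The $\Gm$-torsor $P_i\to S$ corresponds to a line bundle $L_i$, which is torsion because the unit $\tilde f_i$ has weight $\delta$. The affine varieties $\A^{N_i}_{F_i}/\gamma_i(\Gm)$ are towers over $S$. Their fibre product $S'$ over $S$ is a smooth affine variety. By (c), we choose $r\ge2$ such that all the $L_i^{\oplus r}$ are trivial on $S'$.

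\emph{Step 4: the projective case.} Let $a_1,\dots,a_{N_i}\ge2$ be the weights of $\gamma_i$. In $F_i$, replace the $j$-th variable by
\[v_1^{a_j-1}y_{j1}+\dots+v_r^{a_j-1}y_{jr}.\]
We get a form $\Phi_i(v,y)$ of degree $\delta$ for the usual grading. It vanishes on $\{v=0\}$, which has codimension $r\geq 2$. Outside this set, the substitution is an affine bundle over $\A^{N_i}\times(\A^r\setminus0)$. So $\Phi_i$ is irreducible and defines a projective hypersurface which is stably birational to $D_i$. Moreover its complement $U_i$ is a tower over
\[S_i=\bigl(P_i\times(\A^r\setminus0)\bigr)/\Gm,\]
which is the complement of the zero section in $L_i^{\oplus r}$.

Hence $U_i\times_SS'$ is a tower over $U_i$, and also over $S_i\times_SS'\simeq S'\times(\A^r\setminus0)$. The last variety is independent of $i$. The fibre product of the $U_i\times_SS'$ over it is a tower over every $U_i$, and Lemma \ref{towers} gives (1).
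\end{proof}

\subsection{Changing the field.}
We will apply Theorem \ref{cancel} over the function field of $X$, and then return to $\K$ by the following lemma.

\begin{lemme}\label{field}
Let $K/\K$ be a finitely generated extension, and let $F_0,\dots,F_k$ be irreducible polynomials on $\A^n_K$ whose zero sets have $K$-isomorphic complements. Then there are irreducible polynomials $\Phi_0,\dots,\Phi_k$ on some $\A^N_\K$ whose zero sets have isomorphic complements, such that the function field of $\{\Phi_i=0\}$ is purely transcendental over that of $\{F_i=0\}$.
\end{lemme}

\begin{proof}
Write $K$ as an extension of degree $\delta$ of $K_0=\K(b_1,\dots,b_l)$. The Weil restriction of $\A^n_{F_i}$ to $K_0$ is $\A^{n\delta}_{G_i}$, where $G_i$ is the norm of $F_i$. Over $\overline{K_0}$, the polynomial $G_i$ is the product of the conjugates of $F_i$, taken in disjoint sets of variables. So $G_i$ is irreducible over $K_0$, and $\{G_i=0\}$ is birational to $\{F_i=0\}\times\A^{n(\delta-1)}$.

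We have $K_0$-isomorphisms $\varphi_i\colon\A^{n\delta}_{G_0}\to\A^{n\delta}_{G_i}$. After affine changes of coordinates and scaling, we may assume that $G_i(0)=1$ and that $\varphi_i$ fixes $0$ with identity differential. Then $G_i\circ\varphi_i=G_0^{\pm1}$. Write $\varphi_i$ and $\varphi_i^{-1}$ with powers of $G_0$ and $G_i$ as denominators. The numerators have the form $z+(\text{terms of degree}\ge2)$.

Let $h\in\K[b]$ be a common denominator of the coefficients of these numerators and of the $G_i$. Then $\Phi_i(b,z)=G_i(hz)$ belongs to $\K[b,z]$. It is irreducible, being irreducible over $K_0$ with $\Phi_i(b,0)=1$. The maps $h^{-1}\varphi_i(hz)$ and $h^{-1}\varphi_i^{-1}(hz)$ have numerators in $\K[b,z]$. They are therefore mutually inverse isomorphisms between $\A^{l+n\delta}_{\Phi_0}$ and $\A^{l+n\delta}_{\Phi_i}$.
\end{proof}

\section{The counterexample.}

From now on $\K$ is algebraically closed. We may assume that $X$ is smooth and projective, and we set $K=\K(X)$.

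\subsection{Choosing the varieties.}
We look for a variety of general type with an action of a finite group, whose quotients by all non-trivial subgroups are rational over $K$. We use two standard tools for toric hypersurfaces: the Fine interior, which governs pluricanonical forms \cite{Bat20}, and the rationality of hypersurfaces of lattice width one \cite{NO19}. In our case both can be checked by hand.

Let $p\ge5$ be a prime and $G=(\Z/3)^2\times(\Z/p)^2$. This group has $\ell=p+5$ subgroups of prime order; choose generators $a_1,\dots,a_\ell$ of them. Let $N$ be the kernel of the surjection $\Z^\ell\to G$ which sends the $j$-th basis vector to $a_j$. For $c\in\Z^\ell$ put $|c|=\sum|c_j|$. None of the elements $a_j$, $2a_j$ and $a_j\pm a_l$ ($j\ne l$) is zero, so
\begin{equation}\label{short}
|c|\ge3\qquad\text{for all }c\in N\setminus\{0\}.
\end{equation}

For $N\subset N'\subset\Z^\ell$, let $T_{N'}$ be the torus with cocharacter lattice $N'$. The map $T_N\to\Gm^\ell$ is an \'etale Galois cover with group $G$, and its quotient by $N'/N$ is $T_{N'}$. Choose a smooth projective toric compactification $\mathcal T$ of $T_N$ such that this map extends to a morphism $\mathcal T\to(\p^1)^\ell$.

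Let $\mathcal A$ be a very ample divisor on $X$ such that $K_X+\mathcal A$ is ample. Let $E\subset X\times(\p^1)^\ell$ be a general member of $|\mathcal A\boxtimes\OO(1,\dots,1)|$, and let $Y\subset X\times\mathcal T$ be its preimage. By Bertini's theorems, $Y$ is smooth and irreducible, of dimension $\dim X+p+4$.

\begin{lemme}\label{general}
The variety $Y$ is of general type.
\end{lemme}

\begin{proof}
Let $\mathcal L$ be the pull-back of $\OO(1,\dots,1)$ to $\mathcal T$. Let $D_c$ be the toric divisors of $\mathcal T$, indexed by the primitive generators $c\in N$ of the rays. The class $2\mathcal L$ is the pull-back of the toric boundary of $(\p^1)^\ell$, which is $\sum|c|D_c$. We also have $K_{\mathcal T}=-\sum D_c$. By adjunction, in $\operatorname{Pic}Y$,
\[3K_Y=\bigl(3(K_X+\mathcal A)+\mathcal L\bigr)\big|_Y+\sum_c(|c|-3)\,D_c\big|_Y.\]
The first term is big, since it is the pull-back of an ample class under the generically finite map $Y\to E$. The second is effective by \eqref{short}.
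\end{proof}

The generic fibre of $E\to X$ is given by a polynomial in $K[t_1,\dots,t_\ell]$ which, for each $j$, has the form $Q_j+R_jt_j$. Here $Q_j$ and $R_j$ are non-zero, independent of $t_j$, and of degree at most one in each variable. So this fibre has the open subset
\[B=\{t_1\cdots t_{\ell-1}Q_\ell R_\ell\ne0\}\subset\A^{\ell-1}_K.\]
The components of $\A^{\ell-1}_K\setminus B$ are $K$-rational, because their equations have degree one in some variable. Let $\tilde B\to B$ be the pull-back of $T_N\to\Gm^\ell$. It is an \'etale Galois cover with group $G$, and its function field is $\K(Y)$.

\begin{lemme}\label{rational}
For every non-trivial subgroup $G'\subset G$, the variety $\tilde B/G'$ is $K$-rational.
\end{lemme}

\begin{proof}
The group $G'=N'/N$ contains some $a_j$, so $N'$ contains the $j$-th basis vector. Hence $T_{N'}=\Gm\times T'$, where $t_j$ is the coordinate on the first factor and the other $t_l$ are functions on the split torus $T'$. So the irreducible variety $\tilde B/G'$ is birational to the graph of the rational function $-Q_j/R_j$ on $T'$.
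\end{proof}

\subsection{Two bases of one lattice.}
That distinct $G$-sets can have isomorphic permutation lattices is classical \cite{Con69}. The associated tori were used by Prasad \cite{Pra17} to compare number fields. Such tori, and the groups $(\Z/p)^2$, also appear in recent work on the Grothendieck ring; see \cite{AT26}, which follows an argument of Ganz. We need the following instance.

\begin{lemme}\label{lattice}
There are finite $G$-sets $\Sigma$ and $\Sigma'$ without free orbits such that $\Z[G]\oplus\Z[\Sigma]\simeq\Z[\Sigma']$ as $G$-modules.
\end{lemme}

\begin{proof}
For $q\in\{3,p\}$ let $G_q=(\Z/q)^2$, and set
\[A_q=\Z[G_q]\oplus\Z^q,\qquad A_q'=\bigoplus_C\Z[G_q/C],\]
where $C$ runs over the $q+1$ subgroups of order $q$. After inverting $q$, the module $\Z[G_q/C]$ splits as $\Z[1/q]\oplus I_C$, and $\Z[G_q]$ splits as $\Z[1/q]\oplus\bigoplus_CI_C$. So $A_q[1/q]\simeq A_q'[1/q]$.

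Hence there are equivariant maps $\alpha\colon A_3\to A_3'$ and $\alpha'\colon A_3'\to A_3$ whose two compositions are the multiplication by some $3^m$. In the same way there are $\beta\colon A_p\to A_p'$ and $\beta'\colon A_p'\to A_p$ with compositions $p^{m'}$. Choose integers with $3^m\lambda+p^{m'}\mu=1$. The matrix
\[\begin{pmatrix}\alpha&-\mu\beta'\\ \beta&\lambda\alpha'\end{pmatrix}\colon\ (A_3\otimes A_p)\oplus(A_3'\otimes A_p')\longrightarrow(A_3'\otimes A_p)\oplus(A_3\otimes A_p')\]
has the inverse $\left(\begin{smallmatrix}\lambda\alpha'&\mu\beta'\\-\beta&\alpha\end{smallmatrix}\right)$. Both sides are permutation modules, and the only free orbit is the one spanning $\Z[G_3]\otimes\Z[G_p]$ on the left.
\end{proof}

\subsection{The counterexample.}

\begin{proof}[Proof of Theorem \ref{main}]
Choose primes $5=p_1<\dots<p_k$. For each of them we have $G_i$, $Y_i$, $\tilde B_i\to B_i$, $\Sigma_i$ and $\Sigma_i'$ as above. By Lemma \ref{general}, the $Y_i$ are of general type, and they have the required dimensions.

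We work over $K$. The variety $\mathcal B=\prod B_i$ is the complement of finitely many $K$-rational hypersurfaces in an affine space, and $\prod\tilde B_i\to\mathcal B$ is a torsor under $\mathcal G=\prod G_i$. So a finite $\mathcal G$-set $\Omega$ defines a finite \'etale cover $\mathcal B_\Omega\to\mathcal B$. Let $V(\Omega)\to\mathcal B$ be the Weil restriction of $\Gm$ along this cover. It is the torus over $\mathcal B$ with character lattice $\Z[\Omega]$, so it only depends on this $\mathcal G$-module. Set
\[\Omega_0=\{*\}\sqcup\bigsqcup_j\Sigma_j',\qquad\Omega_i=\{*\}\sqcup G_i\sqcup\Sigma_i\sqcup\bigsqcup_{j\ne i}\Sigma_j'\quad(i=1,\dots,k).\]
By Lemma \ref{lattice}, all the $V(\Omega_i)$ are isomorphic to one $K$-variety $V$.

Let $\omega=G_j/G'$ be an orbit of $\Omega_i$. Then $\mathcal B_\omega=\tilde B_j/G'\times\prod_{l\ne j}B_l$, and $\OO(\mathcal B_\omega)$ is a free $\OO(\mathcal B)$-module, with a basis of monomials. Its norm form defines a hypersurface of $\mathcal B\times\A^{|\omega|}$. This hypersurface is the birational image of the variety of pairs formed by a point of $\mathcal B_\omega$ and a function on its fibre over $\mathcal B$ which vanishes at that point. So it is irreducible and birational to $\mathcal B_\omega\times\A^{|\omega|-1}$. By Lemma \ref{rational}, it is $K$-rational unless $i\ge1$ and $\omega=G_i$.

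Now $V(\Omega_i)$ is the open subset of $\mathcal B\times\A^{|\Omega_i|}$ where none of these norm forms vanishes. Let $x$ be the coordinates belonging to the orbit $G_i$, or to $\{*\}$ if $i=0$. Let $u$ be all the other coordinates, including those of $\mathcal B$. The norm form of the chosen orbit vanishes for $x=0$. The other boundary components are $K$-rational and involve only $u$. We have thus found $k+1$ models of $V$. The main divisor $D_0$ is the hyperplane $x=0$, and for $i\ge1$ the function field of $D_i$ is purely transcendental over $\K(Y_i)$.

Apply Theorem \ref{cancel}(2) over $K$, and then Lemma \ref{field}. We get irreducible polynomials $\Phi_0,\dots,\Phi_k$ over $\K$ such that the $\A^N_{\Phi_i}$ are isomorphic, $\{\Phi_0=0\}$ is birational to the product of $X$ and a projective space, and $\{\Phi_i=0\}$ to the product of $Y_i$ and a projective space. Taking cylinders gives the affine statement.

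Finally, translate the coordinates so that $\Phi_i(0)=0$ for each $i$. Then the $\A^1\times\A^N_{\Phi_i}$ are $k+1$ models of one $\K$-variety, with $f=\Phi_i(x)$ and $g=1$. Theorem \ref{cancel}(1) gives the projective statement.
\end{proof}

\section{Conclusion.}

The complement of an irreducible hypersurface thus determines neither its rationality, nor its unirationality, nor the dimension or the Kodaira dimension of the base of its maximal rationally connected fibration.

Some birational information does survive, so the $Y_i$ could not have been arbitrary. Suppose that $\p^n\setminus H\simeq\p^n\setminus H'$, and factor this birational map into smooth blow-ups and blow-downs. By \cite[\S2.1]{LS24}, the difference $[H']-[H]$ of the birational classes is the signed sum of the classes of the exceptional divisors. Blowing up a smooth centre $Z$ increases $h^{j+1,1}$ by $h^{j,0}(Z)$. Hence smooth projective models of $H$ and $H'$ have the same numbers $h^{j,0}$. In particular the ninefold of Corollary \ref{cor} has no holomorphic form of positive degree.

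The hypersurfaces constructed here are very singular, and no attempt has been made to bound their degree or dimension. The least $n$ in Corollary \ref{cor} is at least $4$, and its value is unknown. It also remains open whether one complement can belong to infinitely many birational types.

\end{document}
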